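# A short proof that affine entropy constraints are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. T. Li proved that no algorithm decides whether the entropic region meets a given rational polyhedron or affine subspace. We give a short proof, self-contained from the definition of a Turing machine. The reduction is a six-line system of independence and functional dependence statements. Fixing one outcome turns any solution into a monoid action on a set, and any finite monoid gives a linear solution. The same system shows that conditional independence implication is undecidable, with or without a binary constraint.

## 1. Introduction

For discrete random variables $W_1,\dots,W_n$ of finite entropy, the *entropic vector* $\mathbf h$ has entries $h_I=H(W_I)$, in bits, for nonempty $I\subseteq\{1,\dots,n\}$. Let $\Gamma_n^*$ be the set of these vectors. The following is the main theorem of [1], together with its refinement in [1, Corollary 7].

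**Theorem 1.** *It is undecidable, given $n$, a rational matrix $\mathbf A$ and a rational vector $\mathbf b$, whether some $\mathbf h\in\Gamma_n^*$ satisfies $\mathbf A\mathbf h\succeq\mathbf b$ (entrywise). The same holds for $\mathbf A\mathbf h=\mathbf b$, even for systems of the form $\mathbf a^T\mathbf h=0$, $h_{\{1\}}=1$.*

### Previous proofs

Three routes to this theorem are known to me.

* **Tilings.** Li [1] reduces from the periodic tiling problem [8]. He builds tori from uniform random variables and then adds gadgets for switches, colours, counting and orientation. The construction is adapted in [5, 6].
* **Abelian groups.** Li [2] later proved the stronger result that conditional independence (CI) implication is undecidable. Following Herrmann [4], he reduces from the word problem for finite monoids. He shows that a seven-variable configuration is uniform and can be coordinatized by an abelian group, and then encodes endomorphisms of that group. This is the shortest previous proof of the stronger result that I know.
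* **Matroids.** Kühne and Yashfe [3] independently obtained the CI result from the undecidability of entropic matroid representability. They use partial Dowling geometries, Slobodskoi's theorem on finite groups [9], and a "scrambling" construction that makes linear representations generic. Yashfe [7] treats the closure of $\Gamma_n^*$.

### What is new

The statements proved here are known. The contribution is a simpler proof.

Our configuration is the von Staudt–Dowling triangle used by Kühne and Yashfe, who also read its variables as composable maps. Our linear solution comes from representing a finite monoid by linear maps, as in Herrmann's and Li's work. The new observation is that these two ingredients can be joined directly, which removes the long part of each proof.

* We extract from a solution only an action on a set. This needs no uniformity lemma, abelian group or analysis of endomorphisms.
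* We do not prescribe a whole matroid. The linear solution therefore need not be generic, and no scrambling is required.
* Our maps need not be invertible, so we can use monoids instead of groups. The source problem then has a short direct proof, which we include.

Sections 2 and 3 prove Theorem 1 without using any cited result. Section 4 derives the other undecidability statements of [1] and the CI result of [2, 3]. We do not reprove the network coding or matroid results of those papers.

## 2. The reduction

An *instance* consists of a finite alphabet $\Lambda$, a finite set $R$ of relations $\ell=r$ between words over $\Lambda$, and two words $p,q$. Call it

* *derivable* if $p=q$ in the monoid $\langle\Lambda\mid R\rangle$;
* *refutable* if some homomorphism from $\Lambda^*$ to a **finite** monoid satisfies $R$ and sends $p,q$ to different elements.

Write $U\perp V$ for independence, and $U\le V$ for "$U$ is a function of $V$". Define a *link* by

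$$
K:U\to V\qquad\text{means}\qquad K\perp U,\quad V\le (U,K),\quad K\le (U,V).
$$

The example to keep in mind is $K=V-\varphi(U)$, with $V$ uniform and independent of $U$.

Given an instance, let $m\ge1$ bound the lengths of all its words. Let $S$ be the set of words of length at most $m$, including the empty word $e$. The system $\Sigma$ has variables $F,X,Y,Z$ and $A_s,B_s,C_s$ for $s\in S$. Its constraints are

$$
\begin{aligned}
&(1)\quad X\perp Y,\quad (X,Y)\perp Z;\\
&(2)\quad A_s:X\to Y,\quad B_s:Y\to Z,\quad C_s:X\to Z &&\text{for } s\in S;\\
&(3)\quad A_e:Y\to X,\quad B_e:Z\to Y;\\
&(4)\quad C_{st}\le (A_s,B_t) &&\text{whenever } st\in S;\\
&(5)\quad A_r\le A_\ell &&\text{for each relation } \ell=r \text{ in } R;\\
&(6)\quad F\le A_q,\quad F\perp A_p.
\end{aligned}
$$

**Lemma 2.** *If the instance is derivable, then $F$ is constant in every solution of $\Sigma$ by discrete random variables.*

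*Proof.* Take the support of the joint distribution as the sample space, so that every outcome has positive probability. Fix an outcome $\omega$.

For a link $K:U\to V$, consider the set of pairs

$$
\{(U(\eta),V(\eta)) : K(\eta)=K(\omega)\}.
$$

Every value of $U$ occurs in it, because $K\perp U$. Each occurs with only one value of $V$, because $V\le(U,K)$. So the set is the graph of a map $\kappa$ from the values of $U$ to the values of $V$. Since $K\le(U,V)$, every outcome $\eta$ satisfies

$$
K(\eta)=K(\omega)\iff V(\eta)=\kappa(U(\eta)). \tag{$*$}
$$

Let $\alpha_s,\beta_s,\gamma_s$ be the maps given by the links $A_s,B_s,C_s$ in (2). By (3), the graphs of $\alpha_e$ and $\beta_e$ are also graphs of maps in the opposite direction, so both maps are bijections. Rename the values of $Y$, and then those of $Z$, so that $\alpha_e$ and $\beta_e$ are the identity on the set $D$ of values of $X$.

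Let $st\in S$ and $x\in D$. By (1) there is an outcome $\eta$ with

$$
X(\eta)=x,\qquad Y(\eta)=\alpha_s(x),\qquad Z(\eta)=\beta_t(\alpha_s(x)).
$$

By $(*)$, the outcomes $\eta$ and $\omega$ agree on $A_s$ and $B_t$. By (4) they agree on $C_{st}$, so $(*)$ gives $Z(\eta)=\gamma_{st}(x)$. Thus

$$
\gamma_{st}=\beta_t\circ\alpha_s .
$$

Taking $t=e$ gives $\gamma_s=\alpha_s$, and taking $s=e$ gives $\gamma_t=\beta_t$. Hence $\alpha_{st}=\alpha_t\circ\alpha_s$. So if each letter $a$ acts on $D$ from the right by $\alpha_a$, then each word $s\in S$ acts by $\alpha_s$.

This action satisfies $R$. Indeed, for a relation $\ell=r$, constraint (5) shows that the graph of $\alpha_\ell$ is contained in that of $\alpha_r$, so the two maps are equal. As the instance is derivable, $\alpha_p=\alpha_q$.

By $(*)$, every outcome that agrees with $\omega$ on $A_p$ therefore agrees with it on $A_q$. This conclusion does not depend on the renaming, and $\omega$ was arbitrary, so $A_q\le A_p$. By (6), $F$ is both a function of $A_p$ and independent of it. Hence $F$ is constant. ∎

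**Lemma 3.** *If the instance is refutable, then $\Sigma$ has a finitely supported solution in which $F$ is a fair bit.*

*Proof.* Let $s\mapsto\bar s$ be a homomorphism to a finite monoid $M$ that satisfies $R$ and has $\bar p\ne\bar q$. Let $\mathbb F_2[M]$ be the finite ring of formal $\mathbb F_2$-linear combinations of elements of $M$. Take $X,Y,Z$ independent and uniform on this ring, and put

$$
A_s=Y-X\bar s,\qquad B_s=Z-Y\bar s,\qquad C_s=Z-X\bar s .
$$

Constraint (1) holds by construction. Constraints (2) and (3) hold because a translate of a uniform variable is uniform and each equation can be solved for the required variable. Constraint (4) follows from $C_{st}=B_t+A_s\bar t$, and (5) from $A_\ell=A_r$.

Let $\lambda(x)\in\mathbb F_2$ be the coefficient of $\bar p$ in $x$, and put

$$
F=\lambda(A_q)=\lambda(A_p)+\lambda\bigl(X(\bar p-\bar q)\bigr).
$$

The linear form $x\mapsto\lambda(x(\bar p-\bar q))$ takes the value $1$ at $x=1$, so the last summand is a fair bit. It is independent of $A_p$, because $X$ is. Thus $F$ is a fair bit independent of $A_p$, and (6) holds. ∎

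## 3. Proof of Theorem 1

The next lemma is classical and essentially due to Gurevich [11]; see also [12]. We prove it using Post's encoding of Turing machines [10].

**Lemma 4.** *No algorithm halts on every instance, answers "yes" on all derivable instances, and answers "no" on all refutable instances.*

*Proof.* Consider a deterministic Turing machine with a right-infinite tape, blank symbol $\square$, initial state $\sigma_0$, and halting states $\mathsf{acc}$ and $\mathsf{rej}$. (A run that falls off the tape neither accepts nor rejects.) Let $\Lambda$ consist of the tape symbols, the states and an end marker $\#$. For each non-halting state $\sigma$, take the rewriting rules

$$
\begin{aligned}
\sigma a&\to b\tau &&\text{if on reading $a$ it writes $b$, enters $\tau$ and moves right},\\
c\sigma a&\to\tau cb &&\text{if instead it moves left ($c$ any tape symbol)},\\
\sigma\#&\to\sigma\square\#.
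\end{aligned}
$$

For an input $w$, put $p=\sigma_0w\#$ and $q=\mathsf{acc}$. Rewriting $p$ simulates the run on $w$. Let $R$ consist of the rules, read as relations, together with $xq=q$ and $qx=q$ for every letter $x$.

If the machine accepts, then $p$ rewrites to a word containing $q$, so the instance is derivable.

Suppose it rejects, and let $z$ be the final word. Let $L$ be the set of words that rewrite to $z$ in zero or more steps. Each word in $L$ has exactly one state letter, which is not $q$, and has length at most $|z|$, because no rule shortens a word. At most one rewriting step applies to each word in $L$, and none applies to $z$. Hence $L$ is closed under applying the rules forwards as well as backwards.

Add to $R$ the relations $u=q$ for all words $u$ longer than $z$. The resulting monoid is finite. Apart from the rules, each side of each relation contains $q$ or is longer than $z$, so it cannot occur inside a word of $L$. Thus every word equal to $p$ in this monoid lies in $L$. Since $q\notin L$, the instance is refutable.

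Now suppose the algorithm exists. Build a machine that, given the code $w$ of a machine $N$, runs the algorithm on the instance for $(N,w)$, rejects on "yes", and accepts on "no". Running this machine on its own code gives a contradiction. ∎

*Proof of Theorem 1.* Given an instance, form $\Sigma$ and list its variables as $W_1=F,W_2,\dots,W_n$. The statement $U\perp V$ means $I(U;V)=0$, and $U\le V$ means $H(U\mid V)=0$. These quantities are nonnegative, and each is an integer linear form in $\mathbf h$. Let $\mathbf a^T\mathbf h$ be their sum over all statements of $\Sigma$. Then $\Sigma$ holds exactly when $\mathbf a^T\mathbf h=0$.

By Lemmas 2 and 3, the system

$$
\mathbf a^T\mathbf h=0,\qquad h_{\{1\}}=1
$$

has no solution in $\Gamma_n^*$ if the instance is derivable, and has one if the instance is refutable. By Lemma 4, its solvability is undecidable. Writing each equation as two inequalities gives the statement for $\mathbf A\mathbf h\succeq\mathbf b$. ∎

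Lemma 2 allows countable supports, and Lemma 3 produces finite ones. So Theorem 1 and the results below hold under either convention on supports.

## 4. Further consequences

A *CI statement* has the form $W_I\perp W_J\mid W_L$. It is *disjoint* if $I,J,L$ are pairwise disjoint. Write $\operatorname{card}(W)$ for the size of the support of $W$.

**Corollary 5.** *Fix $k\in\{2,3,\dots\}\cup\{\infty\}$. Each of the following is undecidable.*

1. *Given a rational vector $\mathbf a$, whether $\mathbf h\in\Gamma_n^*$, $\mathbf a^T\mathbf h\le0$ and $h_{\{1\}}\le1$ imply $h_{\{1\}}=0$.*
2. *Whether given CI statements have a solution in which $W_1$ is a fair bit.*
3. *Whether given CI statements and $\operatorname{card}(W_1)\le k$ imply that $W_1$ is constant.*
4. *Whether given disjoint CI statements and $\operatorname{card}(W_1)\le k$ imply $W_1\perp W_2$.*

For finite $k$ these are Corollary 6, Theorem 2, Corollary 3 and Corollary 5 of [1]. The remaining undecidability statement there, Corollary 8, is obtained by negating the question in Theorem 1. The case $k=\infty$ is the CI implication theorem of [2, 3].

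*Proof.* Since $U\le V$ is equivalent to $U\perp U\mid V$, the system $\Sigma$ consists of CI statements. Items 1–3 therefore follow at once from Lemmas 2–4, with $\mathbf a$ as above.

For item 4 we use a variant of Li's copying argument [1, Theorem 4]. Introduce three copies $W_i^1,W_i^2,W_i^3$ of each variable of $\Sigma$. Let $\Sigma'$ consist of the following disjoint statements:

* (a) for all $i$ and $j\ne j'$, the copy $W_i^j$ is independent of the remaining $3n-2$ copies given $W_i^{j'}$;
* (b) $W_I^1\perp W_J^2\mid W_L^3$, for each statement $W_I\perp W_J\mid W_L$ of $\Sigma$.

If the instance is refutable, take equal copies of the solution in Lemma 3. This solves $\Sigma'$ with $W_1^1=W_1^2$ a fair bit. By Lemma 4, it remains to show that $\Sigma'$ implies $W_1^1\perp W_1^2$ when the instance is derivable.

Take a solution of $\Sigma'$. Define $W_i$ to be the conditional law of $W_i^3$ given $(W_i^1,W_i^2)$, viewed as a discrete random variable. Then

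$$
W_i^3\perp(W_i^1,W_i^2)\mid W_i. \tag{7}
$$

By (a), $W_i$ is a function of $W_i^1$ alone and also of $W_i^2$ alone. Since $W_i^1\perp W_i^2\mid W_i^3$, it is a function of $W_i^3$ as well.

By (a), the law of $W_i^j$ given all other copies equals its law given $W_i^{j'}$. Choose $j'=3$ if $j\ne3$, and $j'=1$ if $j=3$. By (7), this law depends only on $W_i$. Hence

$$
W_i^j\perp(\text{all other copies})\mid W_i. \tag{8}
$$

By (8), we may replace the conditioning variables $W_i^3$ in (b) by $W_i$, one at a time. This gives $W_I^1\perp W_J^2\mid W_L$. Passing to functions gives $W_I\perp W_J\mid W_L$. So the $W_i$ solve $\Sigma$, and $W_1$ is constant by Lemma 2. Now (8) gives $W_1^1\perp W_1^2$. ∎
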